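\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{conj}[defn]{Conjecture}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}

\title{Torsion-free skein modules of Haken manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture that a closed essential surface always produces torsion in the Kauffman bracket skein module. The counterexamples include a closed toroidal manifold, a closed hyperbolic manifold, and infinitely many link exteriors whose skein modules are free.
\end{abstract}

\maketitle
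\tableofcontents

\section{Introduction}

Let $M$ be a compact oriented $3$-manifold and let $R=\Z[A^{\pm1}]$.

\begin{defn}
The \emph{Kauffman bracket skein module} $\Sk(M)$ is the $R$-module generated by isotopy classes of framed links in $M$, including the empty link, subject to
\[ L=A\,L_A+A^{-1}L_B,\qquad L\sqcup\bigcirc=(-A^2-A^{-2})L. \]
Here $L_A$ and $L_B$ are the two resolutions of a crossing of $L$.
\end{defn}

\begin{defn}
A closed two-sided surface in $M$ is \emph{essential} if it is not boundary-parallel, and it is either incompressible of positive genus or a sphere that bounds no ball.
\end{defn}

Skein modules are free for lens spaces \cite{HP93} and for the exteriors of two-bridge knots and links \cite{BL05,Le06,LT14}. These manifolds contain no closed essential surface. On the other hand, $\Sk(S^1\times S^2)$ has torsion \cite{HP95}, and Przytycki and Veve found torsion arising from essential spheres and tori, see \cite{Prz99,BD25}. Problems 1.92(E)--(G) of Kirby's list, posed by Przytycki, ask to what extent such surfaces govern torsion. The expected answer is the following.

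\begin{conj}[{see \cite[Problem 1.92(E)--(G)]{Kir97} and \cite{BD25}}]\label{conj}
The module $\Sk(M)$ has torsion if and only if $M$ contains a closed essential surface.
\end{conj}

The ``only if'' half is Problem 1.92(E). Belletti and Detcherry gave criteria for torsion in terms of the $SL_2(\mathbb C)$-character variety, including criteria for essential tori. They also established the following case of the conjecture.

\begin{thm}[\cite{BD25}]\label{thm:BD}
Conjecture \ref{conj} holds for oriented Seifert fibered manifolds, with or without boundary.
\end{thm}

See \cite{Kal26} for more recent work on torsion. To our knowledge, no manifold containing a closed essential surface has been shown to have a torsion-free skein module.

\subsection{Main result}
We show that the ``if'' half of Conjecture \ref{conj} fails. Write $K(r)$ for the result of $r$-surgery on a knot $K\subset S^3$, and take $5_2$ to be the mirror image whose boundary slopes are $0,4,10$.

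\begin{thm}\label{thm:main}
\begin{enumerate}[(a)]
\item The closed manifold $4_1(4)$ contains an essential torus, and its skein module is torsion-free.
\item The closed manifold $5_2(10)$ is hyperbolic and Haken, and its skein module is torsion-free.
\item There are infinitely many link exteriors that contain an essential torus and have a free skein module.
\end{enumerate}
\end{thm}

The examples come from two general theorems. The first concerns surgery on two-bridge knots.

\begin{thm}\label{thm:surgery}
Let $K$ be a two-bridge knot with exterior $E$ and meridian $\mu$. Let $\gamma\subset\partial E$ have slope $r=a/b$ with $b$ odd. Suppose that for every prime $p$,
\begin{equation}\tag{$*$}
\{\tr\varrho(\mu)\ :\ \varrho\colon\pi_1(E)\to SL_2(\overline{\mathbb F}_p),\ \tr\varrho(\gamma)=\pm2\}\quad\text{is finite.}
\end{equation}
Then $\Sk(K(r))$ is a flat $R$-module. In particular, it is torsion-free.
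\end{thm}

Some hypothesis is needed, since $0$-surgery on the trefoil has torsion by Theorem \ref{thm:BD}. Condition $(*)$ is automatic away from boundary slopes, which gives new cases of the other half of the conjecture.

\begin{cor}\label{cor:E}
Let $K$ be a two-bridge knot and let $b$ be odd. If $K(a/b)$ contains no closed essential surface, then $\Sk(K(a/b))$ is torsion-free.
\end{cor}

The second theorem extends the result of L\^e and Tran on two-bridge links \cite{LT14}.

\begin{thm}\label{thm:tunnel}
Let $M$ be obtained from a genus two handlebody by attaching a $2$-handle along a separating curve that bounds no disc in the handlebody. Then $\Sk(M)$ is free. In particular, this holds for the exterior of every non-split two-component link of tunnel number one.
\end{thm}

Our degree estimates adapt the method by which Lee \cite{Lee} showed that the tail homology of a non $A$-adequate diagram is trivial. One decomposes over Kauffman states, sorts the resulting skeins by the number of through strands, discards those with a turnback, and trades the remaining twisting for a shift. For Theorem \ref{thm:tunnel}, we arrange that exactly one of the two sides of each handle slide has a turnback, so that the relation is monic. Leading-term arguments for two-bridge exteriors appear earlier in \cite{BL05,Le06,LT14}.

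For Theorem \ref{thm:surgery}, the same estimate and a symmetry of $K$ reduce the relations to a single map of free modules. Over a finite field this map is a square matrix with polynomial entries. We show that the matrix is nonsingular using the Chebyshev homomorphism of Bonahon and Wong \cite{BW16}, which was applied to closed manifolds in \cite{DKS25}.

\subsection{Relation to finite generation}
A companion problem asks whether $\Sk(M)$ is finitely generated exactly when the closed manifold $M$ has no essential surface, see \cite{DKS25,BD25}. We do not address it. Our argument proves flatness without bounding the number of generators, and this is why it still applies at boundary slopes. We also leave open Problem 1.92(E) in general, including the case of even $b$ in Corollary \ref{cor:E}.

\subsection{Organization}
Section \ref{sec:background} collects the facts that we quote, and Section \ref{sec:tools} contains two lemmas. Theorem \ref{thm:tunnel} is proved in Section \ref{sec:tunnel}. Theorem \ref{thm:surgery} is proved in Section \ref{sec:surgery}, which ends with the proofs of Corollary \ref{cor:E} and Theorem \ref{thm:main}.

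\section{Background}\label{sec:background}

\subsection{Skein theory}
Given two framed points $u,u'\in\partial M$, the relative module $\Sk(M;u,u')$ is defined in the same way from framed tangles with ends $u,u'$. Changing a framing multiplies a skein by a power of $-A^3$. We use two standard results, see \cite{HP93,Prz99,BL05}.

\begin{thm}\label{thm:basis}
For a compact oriented surface $F$, the module $\Sk(F\times I)$ is free on the crossingless diagrams in $F$ without trivial circles. The same holds for the relative module with ends on $\partial F\times\{\frac12\}$.
\end{thm}

\begin{thm}\label{thm:slide}
Let $M'$ be obtained from $M$ by attaching a $2$-handle along $\gamma\subset\partial M$. Let $u,u'$ divide $\gamma$ into arcs $\gamma_1,\gamma_2$, framed by a vector field that is tangent to $\partial M$ and transverse to $\gamma$. Then $\Sk(M)\to\Sk(M')$ is onto, and its kernel is spanned by the elements
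\[ (w\cup\gamma_1)-(w\cup\gamma_2),\qquad w\in\Sk(M;u,u'). \]
Attaching a $3$-handle does not change the skein module.
\end{thm}

\subsection{The genus two handlebody}
Let $P$ be a round disc with two holes, symmetric about the horizontal and vertical axes. Call the left and right inner boundary circles $x$ and $y$, and the outer circle $z$. We identify $P$ with $P\times\{\frac12\}$ in the handlebody $H=P\times I$. By Theorem \ref{thm:basis}, the monomials $x^iy^jz^k$ form a basis of $\Sk(H)$.

The horizontal axis meets $P$ in three arcs: $s_1$ joins $z$ to $x$, $s_2$ joins $z$ to $y$, and $s_3$ joins $x$ to $y$. The vertical axis meets $P$ in an arc $s_0$. Put $D_i=s_i\times I$. The monomial $x^iy^jz^k$ meets $D_0$ in $2k$ points, and it meets $D_1,D_2,D_3$ in
\begin{equation}\label{eq:weights}
(i+k,\ j+k,\ i+j)
\end{equation}
points.

We use two orientation-preserving involutions of $H$. The involution $\iota$ reflects $P$ in the horizontal axis and reverses $I$. It fixes every monomial, so it acts trivially on $\Sk(H)$. The involution $\rho$ rotates $P$ by $\pi$ and fixes $I$.

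Suppose that one of these involutions preserves an arc together with the framings at its ends. Then it preserves every framing of the arc, up to isotopy. Indeed, it acts on the $\Z$-torsor of such framings by a translation whose square is the identity.

\subsection{Roots of unity}
Define the monic polynomials $T_n$, $n\ge1$, by $T_n(t+t^{-1})=t^n+t^{-n}$. For a framed link $L$, let $T_n(L)$ be the result of cabling every component by $T_n$.

In an annulus, let $X^i$ be the arc that joins the two boundary circles and winds $i$ times. A core circle acts on these arcs as $A^{\pm1}X+A^{\mp1}X^{-1}$, where the signs depend on whether it passes over or under. Hence the core cabled by $T_n$ acts as
\begin{equation}\label{eq:annulus}
A^{\pm n}X^n+A^{\mp n}X^{-n}.
\end{equation}
If $A$ is specialized so that $A^{2n}=\eta\in\{\pm1\}$, it follows that passing a strand through a component cabled by $T_n$ multiplies a skein by $\eta$.

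\begin{thm}[\cite{BW16,Le15}]\label{thm:cheb}
Let $\xi\in\mathbb C$ be a root of unity, let $N$ be the order of $\xi^4$, and put $\varepsilon=\xi^{N^2}$. For any oriented $3$-manifold, $L\mapsto T_N(L)$ is a well-defined linear map from the skein module at $A=\varepsilon$ to the skein module at $A=\xi$.
\end{thm}

The same is true with $\xi$ replaced by a nonzero element $\zeta$ of a finite field $\kappa$. To see this, choose $\xi$ of the same order as $\zeta$, so that there is a homomorphism $\Z[\xi]\to\kappa$ with $\xi\mapsto\zeta$. Each skein relation takes place in a disjoint union of handlebodies, whose skein module is free. The required identity therefore holds over $\Z[\xi]$, and so over $\kappa$.

\section{Tools for working with the relations}\label{sec:tools}

\subsection{Decomposition over Kauffman states}
Let $\mathcal D$ be either $D_0$ or $D_1\cup D_2\cup D_3$. The \emph{degree} of a crossingless diagram is the least number of points in which it meets $\mathcal D$, up to isotopy in $P$.

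\begin{lem}\label{lem:states}
Let $t$ be a framed link or tangle in $H$ that meets $\mathcal D$ transversely in $n$ points.
\begin{enumerate}[(a)]
\item The skein $t$ is a combination of crossingless diagrams of degree at most $n$.
\item Let $\delta$ be a crossingless diagram. Suppose that after cutting along $\mathcal D$, each piece of $t$ is isotopic to the corresponding piece of $\delta$, where framings are ignored and ends may move within $\mathcal D$. Then
\[ t=\pm A^s\delta+(\text{terms of degree less than }n) \]
for some $s\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), project $t$ to $P$ and resolve all crossings.

In (b), up to framing, $t$ is obtained from $\delta$ by inserting a braid on the strands through each disc of $\mathcal D$. Expand these braids over Kauffman states. Exactly one state keeps all the strands going through, and it contributes a power of $A$ times $\delta$. Every other state has a turnback. It therefore has fewer through strands, and its degree is less than $n$.
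\end{proof}

We will apply (b) to the union of a crossingless diagram with horizontal arcs that run along the walls $\partial P\times I$. In each piece, such arcs can be moved to height $\frac12$ and laid side by side, between the wall and the given diagram.

\subsection{A criterion for flatness}

\begin{lem}\label{lem:flat}
Let $\Phi\colon F_1\to F_0$ be a map of free $R$-modules. If $\Phi\otimes\kappa$ is injective for every finite quotient field $\kappa$ of $R$, then $\operatorname{coker}\Phi$ is flat.
\end{lem}

\begin{proof}
Every maximal ideal of $R$ has a finite residue field. Let $F'\subset F_1$ be spanned by finitely many basis elements. The restriction of $\Phi$ to $F'$ is a finite matrix of full column rank modulo every maximal ideal. Its maximal minors generate the unit ideal, so it has a left inverse, and $F_0/\Phi(F')$ is projective. The cokernel of $\Phi$ is the direct limit of these projective modules.
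\end{proof}

\section{Proof of Theorem \ref{thm:tunnel}}\label{sec:tunnel}

Let $\gamma\subset\partial H$ be a separating curve that bounds no disc in $H$. In this section $\mathcal D=D_1\cup D_2\cup D_3$.

\subsection{Positioning the curve}
The following is a standard fact about genus two diagrams.

\begin{lem}\label{lem:waves}
The handlebody can be identified with $P\times I$ so that $\gamma$ meets $\mathcal D$ and every arc of $\gamma\setminus\mathcal D$ joins two different discs.
\end{lem}

\begin{proof}
Choose discs $D_1,D_2$ that cut the handlebody into a ball and meet $\gamma$ as few times as possible. They do meet $\gamma$, since $\gamma$ bounds no disc. Cutting gives a family of arcs in a sphere with four holes $D_1^\pm,D_2^\pm$. The holes $D_i^+$ and $D_i^-$ contain equally many ends.

Suppose that an arc has both ends on one hole, say $D_1^+$. It cuts off exactly one other hole. This hole is not $D_1^-$, for then $D_1^+$ would contain more ends than $D_1^-$. So the arc, together with a subarc of $\partial D_1^+$, bounds a nonseparating disc that can replace $D_1$ and meets $\gamma$ fewer times. This is a contradiction, so every arc joins two different holes.

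Since $\gamma$ is null-homologous in $\partial H$, it cannot consist only of arcs from $D_i^+$ to $D_i^-$. We may thus assume that an arc $\beta$ joins $D_1^+$ to $D_2^+$. All arcs between these two holes are parallel to $\beta$. Otherwise they would separate $D_1^-$ from $D_2^-$, and $D_1^-\cup D_2^-$ would contain fewer ends than $D_1^+\cup D_2^+$.

Let $\partial D_3$ be the boundary of a neighborhood of $D_1^+\cup\beta\cup D_2^+$, drawn to miss the arcs parallel to $\beta$. Every arc meets it at most once, so $D_1,D_2,D_3$ have the required property.
\end{proof}

The restriction of $\iota$ to $\partial H$ is the hyperelliptic involution. It preserves the isotopy class of every simple closed curve \cite{HS89}. Taking geodesics for an invariant metric, we may assume that $\iota(\gamma)=\gamma$. Because $\gamma$ is separating, $\iota$ acts freely on it and preserves each of its sides. We frame $\gamma$ by an $\iota$-invariant vector field pointing to one side.

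The discs $\mathcal D$ cut $H$ into two balls, which $\iota$ exchanges. After an equivariant isotopy, all arcs of $\gamma\setminus\mathcal D$ run horizontally along the walls $\partial P\times I$, outside a collar of $\mathcal D$. After relabeling, we may also assume that one of them runs along $z$ through an endpoint $u$ of $s_0$.

The points $u$ and $u'=\iota(u)$ divide $\gamma$ into arcs $\gamma_1$ and $\gamma_2=\iota(\gamma_1)$. Let $\gamma_1$ be the arc that leaves $u$ towards $D_2$. Then $\gamma_2$ leaves $u$ towards $D_1$, so $\gamma_1$ leaves $u'$ towards $D_1$. Let $m_i=|\gamma_1\cap D_i|$.

\subsection{The relations}
Since $\iota$ acts trivially on $\Sk(H)$, we have $w\cup\gamma_2=\iota(w)\cup\gamma_1$. By Theorem \ref{thm:slide}, the kernel of $\Sk(H)\to\Sk(M)$ is spanned by the elements $(w-\iota w)\cup\gamma_1$.

The basis of $\Sk(H;u,u')$ has two kinds of elements. The first kind is a monomial together with one of the two boundary-parallel arcs from $u$ to $u'$. These are fixed by $\iota$. The second kind is $w_nx^iy^j$ with $n\in\Z$, where $w_n$ is obtained from $w_0=s_0$ by $n$ half twists along $z$. We choose the sign so that $w_n$ leaves $u$ towards $D_1$ when $n>0$, and we choose framings so that $\iota(w_n)=w_{-n}$. The kernel is then spanned by
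\[ r_{ijn}=(w_nx^iy^j\cup\gamma_1)-(w_{-n}x^iy^j\cup\gamma_1),\qquad i,j\ge0,\quad n\ge1. \]

\begin{prop}\label{prop:monic}
There is a monomial $\mathbf m$ such that, for all $i,j\ge0$ and $n\ge1$,
\[ r_{ijn}=\pm A^s\,\mathbf m\,x^iy^jz^{n-1}+(\text{terms of lower degree}) \]
for some $s\in\Z$.
\end{prop}

\begin{proof}
Both links in $r_{ijn}$ meet $D_1,D_2,D_3$ in
\begin{equation}\label{eq:count}
(m_1+n+i,\ m_2+n+j,\ m_3+1+i+j)
\end{equation}
points.

The arc $w_n$ leaves $u$ towards $D_1$ and leaves $u'$ towards $D_2$. In both cases this is opposite to the direction of $\gamma_1$. So in each of the two balls, the first link consists of arcs that join different discs and are parallel to the walls. By Lemma \ref{lem:states}(b), it is a unit times the monomial with intersection numbers \eqref{eq:count}, plus terms of lower degree. Let $\mathbf m$ be this monomial when $(i,j,n)=(0,0,1)$. By \eqref{eq:weights}, the general one is $\mathbf m\,x^iy^jz^{n-1}$.

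In the second link, $w_{-n}$ and $\gamma_1$ both leave $u$ towards $D_2$, side by side. They form a turnback, which can be pushed through $D_2$. By Lemma \ref{lem:states}(a), this link contributes only terms of lower degree.
\end{proof}

Every multiple of $\mathbf m$ is the leading monomial of exactly one $r_{ijn}$. By induction on degree, the elements $r_{ijn}$ and the monomials not divisible by $\mathbf m$ together form a basis of $\Sk(H)$. Hence the monomials not divisible by $\mathbf m$ form a basis of $\Sk(M)$.

Finally, the meridian of an unknotting tunnel for a two-component link is separating. If it bounds a disc in the complementary handlebody, the link is split. This completes the proof of Theorem \ref{thm:tunnel}. \qed

\section{Proof of Theorem \ref{thm:surgery}}\label{sec:surgery}

\subsection{The exterior of a two-bridge knot}
Let $K$ have determinant $2d-1$. A bridge sphere splits $K$ into two trivial tangles, and we regard $H$ as the exterior of one of them. The curves $x$ and $y$ are then meridians of $K$. The exterior $E$ is obtained by attaching a $2$-handle to $H$ along a curve $c$ in the four-holed sphere $(P\times\partial I)\cup(z\times I)$. On each side of $D_0$, the curve $c$ consists of $2d-1$ arcs. They are parallel to the corresponding half of $z$, if their ends are allowed to slide along $\partial D_0$.

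The three standard involutions of the bridge sphere extend over both tangles. Since $K$ is a knot, the two tangles pair the four punctures differently. So one of the involutions exchanges the two arcs of each tangle. After changing the product structure of $H$ by a half twist along $D_0$ if necessary, this involution is $\rho$.

Thus $\rho$ extends to $E$ and acts freely on $\partial E$, exchanging $x$ and $y$. Choose coordinates $\partial E=\mathbb R^2/\Z^2$ in which $\rho$ is translation by $(0,\frac12)$, the meridians $x,y$ are horizontal, and the ends of $s_3$ are $(0,0)$ and $(0,\frac12)$.

\begin{lem}\label{lem:span}
\begin{enumerate}[(a)]
\item The module $\Sk(E)$ is free over $R[x]$ with basis $1,z,\dots,z^{d-1}$, and $\rho$ acts trivially on it.
\item The module $\Sk(E;\partial s_3)$ is spanned by the diagrams $ez^k$ with $0\le k<d$, where $e$ is obtained from $s_3$ by Dehn twists along $x$ and $y$.
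\end{enumerate}
\end{lem}

\begin{proof}
Take $\mathcal D=D_0$. By Theorem \ref{thm:basis}, the two modules are spanned by the diagrams $ez^k$ with $k\geq 0$. Here $e=x^iy^j$ in case (a), and $e$ is a twisted copy of $s_3$ in case (b). We show that for $k\ge d$, the diagram $ez^k$ is a combination of diagrams of lower degree.

Divide $c$ at two points of $\partial D_0$ into a path made of $2d$ of its arcs and a path made of the other $2d-2$. Close up both paths with the same arc in $D_0$ near $\partial D_0$, and push the results slightly into $H$. This gives knots $c_1$ and $c_2$ that meet $D_0$ in $2d$ and $2d-2$ points. They are isotopic across the $2$-handle, in the complement of $ez^{k-d}$. So in $E$ the skeins $ez^{k-d}\cup c_1$ and $ez^{k-d}\cup c_2$ agree up to a unit.

On each side of $D_0$, the knot $c_1$ consists of $d$ arcs parallel to $z$. By Lemma \ref{lem:states}(b), the first skein is a unit times $ez^k$ plus terms of lower degree. By Lemma \ref{lem:states}(a), the second skein has lower degree. Induction on $k$ gives (b), and it shows that $\Sk(E)$ is spanned by the $x^iy^jz^k$ with $k<d$.

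The curves $x$ and $y$ are isotopic in $\partial E$, so $x^iy^jz^k=x^{i+j}z^k$. In particular, $\rho$ acts trivially. L\^e \cite{Le06} proved that $\Sk(E)\otimes\mathbb C$ is free of rank $d$ over $\mathbb C[A^{\pm1}][x]$. Our $d$ generators are therefore linearly independent.
\end{proof}

\subsection{A presentation for the filled manifold}
Enlarge $E$ by a collar $\partial E\times[0,1]$, with last coordinate $s$. In our coordinates $\gamma$ has class $(h,b)$ for some $h\in\Z$. Take $\gamma$ to be the straight line through $u=(0,0)$ in the new boundary. Since $b$ is odd, its midpoint is $u'=(\frac h2,\frac12)$. Let $\gamma_1,\gamma_2$ be its two halves, framed by the constant vector $(1,0)$.

For $i\in\Z$ and $i'\in\Z+\frac h2$, let $t(i,i',k)$ be the diagram $s_3z^k$ extended through the collar by the two strands
\[ s\mapsto(is,\,0,\,s),\qquad s\mapsto(i's,\,\tfrac12,\,s). \]
Frame these strands by $(1,0)$, and fix a compatible framing of $s_3$. By Lemma \ref{lem:span}(b), the tangles $t(i,i',k)$ with $k<d$ span $\Sk(E;u,u')$.

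The diffeomorphism that translates level $s$ of the collar by $(s,0)$ is isotopic to the identity of $E$. It fixes $\gamma_1$ and takes $t(i,i',k)$ to $t(i+1,i'+1,k)$. Hence
\[ v(j,k):=t(i,i',k)\cup\gamma_1\in\Sk(E) \]
depends only on $k$ and $j=i-i'\in\Z+\frac h2$.

Let $C$ be the free $R$-module with basis $X^j-X^{-j}$, for $j\in\Z+\frac h2$ and $j>0$. Define $\Phi\colon C^{d}\to\Sk(E)$ on the $k$th summand, $0\le k<d$, by
\[ \Phi(X^j-X^{-j})=v(j,k)-v(-j,k). \]

\begin{prop}\label{prop:pres}
The cokernel of $\Phi$ is $\Sk(K(r))$.
\end{prop}

\begin{proof}
Extend $\rho$ over the collar by translating level $s$ by $(\frac{hs}2,\frac12)$, and call the result $\tau$. It is isotopic to $\rho$, so it acts trivially on $\Sk(E)$. On the new boundary it is translation by half of $\gamma$, so it exchanges $\gamma_1$ and $\gamma_2$. It takes $t(i,i',k)$ to $t(i'+\frac h2,i+\frac h2,k)$, and it preserves all the framings. Therefore
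\[ t(i,i',k)\cup\gamma_2=t(i'+\tfrac h2,\,i+\tfrac h2,\,k)\cup\gamma_1=v(-j,k). \]
Now apply Theorem \ref{thm:slide}.
\end{proof}

\subsection{Specialization to finite fields}
Let $\kappa$ be a finite quotient field of $R$ and let $\zeta$ be the image of $A$. Write $\Sk_\kappa=\Sk\otimes_R\kappa$. Curves in $\partial E$ act on $\Sk_\kappa(E)$ by insertion in a collar of the boundary.

\begin{lem}\label{lem:square}
If $\Sk_\kappa(K(r))$ is finite-dimensional, then $\Phi\otimes\kappa$ is injective.
\end{lem}

\begin{proof}
Choose $n\geq 1$ with $\zeta^n=1$. Then $T_n(x)$ passes freely through other strands. In the product $T_n(x)\,v(j,k)$, we may move it inwards past $\gamma_1$ until it lies next to the first strand in the collar. Formula \eqref{eq:annulus} gives
\[ T_n(x)\,v(j,k)=v(j+n,k)+v(j-n,k). \]
So $\Phi\otimes\kappa$ is linear over a polynomial ring $\kappa[\theta]$, where $\theta$ acts as $X^n+X^{-n}$ on the source and as $T_n(x)$ on the target.

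The module $C\otimes\kappa$ is free of rank one over $\kappa[X+X^{-1}]$. Its generator is $X^{1/2}-X^{-1/2}$ or $X-X^{-1}$, according to the parity of $h$. Together with Lemma \ref{lem:span}(a), this shows that the source and the target are both free of rank $nd$ over $\kappa[\theta]$. A square matrix over $\kappa[\theta]$ with finite-dimensional cokernel has nonzero determinant, and so it is injective.
\end{proof}

It remains to deduce finite-dimensionality from $(*)$. Let $\mathcal X$ be the skein module of $E$ over $\kappa$ at $A=-1$. It is a commutative algebra under disjoint union, generated by $x,y,z$, in which the class of a knot depends only on its free homotopy class.

\begin{lem}\label{lem:classical}
If $(*)$ holds, there are a nonzero polynomial $f$ over $\kappa$ and an element $g\in\mathcal X$ with $f(x^2)=(\gamma^2-4)g$.
\end{lem}

\begin{proof}
Let $\chi\colon\mathcal X\to\overline\kappa$ be a homomorphism. Choose a representation $\varrho\colon\pi_1(H)\to SL_2(\overline\kappa)$, either irreducible or diagonal, such that $\chi=-\tr\varrho$ on $x,y,z$. At $A=-1$ the skein relations are the trace identities of $SL_2$, so $\chi=-\tr\varrho$ on every knot in $H$, compare \cite{Bul97}.

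It follows that $\tr\varrho(c\sigma)=\tr\varrho(\sigma)$ for all $\sigma\in\pi_1(H)$. If $\varrho$ is irreducible, its image spans the matrix algebra, and so $\varrho(c)=1$. If $\varrho$ is diagonal, then $\tr\varrho(c)=2$ gives the same conclusion. Thus $\varrho$ is a representation of $\pi_1(E)$.

By $(*)$, the element $x$ takes only finitely many values under the homomorphisms that kill $\gamma^2-4$. The Nullstellensatz now shows that $x$, and hence $x^2$, is algebraic in $\mathcal X/(\gamma^2-4)$.
\end{proof}

\begin{prop}\label{prop:finite}
If $(*)$ holds, then $\Sk_\kappa(K(r))$ is finite-dimensional.
\end{prop}

\begin{proof}
Let $N$ be the order of $\zeta^4$, and put $\varepsilon=\zeta^{N^2}$ and $\eta=\zeta^{2N}$. Then $\varepsilon^4=\eta^2=1$. For a framed link $L\subset E\subset S^3$ with $|L|$ components and writhe $\omega(L)$, put
\[ \nu(L)=(-\varepsilon)^{\omega(L)}\,\varepsilon^{2|L|}. \]
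This does not depend on orientations, because reversing a component changes $\omega(L)$ by a multiple of $4$.

We claim that
\begin{equation}\label{eq:signs}
\nu(L_A)=-\varepsilon\,\nu(L),\qquad \nu(L_B)=-\varepsilon^{-1}\nu(L).
\end{equation}
At a crossing of sign $\pm1$, the oriented resolution changes $|L|$ by one and changes $\omega$ by $\mp1$. It is $L_A$ for a positive crossing and $L_B$ for a negative one, so \eqref{eq:signs} holds for it. At a crossing between different components, either resolution can be made the oriented one. At a self-crossing, the other resolution preserves $|L|$ and changes $\omega$ by $\mp1$ modulo $4$. This proves the claim.

Also $\nu(L\sqcup\bigcirc)=\varepsilon^2\nu(L)$. Hence $L\mapsto\nu(L)L$ carries the skein relations at $A=-1$ to those at $A=\varepsilon$.

Fix a framed link $L'\subset E$. For $L$ disjoint from $L'$, define
\[ \Psi(L)=\nu(L)\,\eta^{\operatorname{lk}(L,L')}\;L'\cup T_N(L)\in\Sk_\kappa(E). \]
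By \eqref{eq:annulus}, this is unchanged when $L$ passes through $L'$. The skein relations preserve the linking number modulo $2$. So Theorem \ref{thm:cheb}, applied over $\kappa$ in the complement of $L'$, shows that $\Psi$ defines a linear map $\mathcal X\to\Sk_\kappa(E)$.

Adding two parallel copies of a curve $\beta\subset\partial E$ to $L$ changes neither $\nu(L)$ nor the parity of $\operatorname{lk}(L,L')$. Hence $\Psi(\beta^2L)=T_N(\beta)^2\,\Psi(L)$. Applying $\Psi$ to the identity in Lemma \ref{lem:classical} gives
\[ f\big(T_N(x)^2\big)\,L'=\big(T_N(\gamma)^2-4\big)\,\Psi(g). \]
In $K(r)$ the copies of $\gamma$ on the right bound discs in the filling solid torus. So $T_N(\gamma)$ may be replaced by $T_N(-\zeta^2-\zeta^{-2})=\pm2$, and the right-hand side vanishes in $\Sk_\kappa(K(r))$.

Since $L'$ is arbitrary, $\Sk_\kappa(K(r))$ is a quotient of $\Sk_\kappa(E)/f(T_N(x)^2)\Sk_\kappa(E)$. This space is finite-dimensional by Lemma \ref{lem:span}(a).
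\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
By Proposition \ref{prop:pres}, $\Sk(K(r))$ is the cokernel of the map $\Phi$ of free $R$-modules. By Proposition \ref{prop:finite} and Lemma \ref{lem:square}, this map is injective over every finite quotient field of $R$. Lemma \ref{lem:flat} shows that the cokernel is flat. A flat module over an integral domain is torsion-free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
Suppose that $(*)$ fails for some $p$. Then there is a curve of representations over $\overline{\mathbb F}_p$ on which $\tr\gamma=\pm2$ and $\tr\mu$ is not constant. A pole of $\tr\mu$ gives a discrete valuation on its function field. In the resulting action of $\pi_1(E)$ on the Bass--Serre tree, $\gamma$ fixes a vertex and $\mu$ does not.

A dual essential surface then has boundary slope $a/b$. This is the argument of \cite[\S1.3]{CGLS87}, which does not depend on the ground field. Surgery on a two-bridge knot along a boundary slope is reducible or Haken \cite{HT85}, contrary to our assumption. So $(*)$ holds, and Theorem \ref{thm:surgery} applies.
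\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the classification of exceptional surgeries on two-bridge knots \cite{BrW01}, the manifold $4_1(4)$ is toroidal and $5_2(10)$ is hyperbolic. The latter is Haken because $10$ is a boundary slope \cite{HT85}. For (a) and (b), it remains to check $(*)$.

Let $m$ and $\ell$ be the eigenvalues of the meridian and the longitude on a common eigenvector. For an integer slope $r$, the condition $\tr\gamma=\pm2$ says that $\ell=\epsilon m^{-r}$ with $\epsilon=\pm1$. A reducible representation has $\ell=1$. Since $r\ne0$, this leaves finitely many values of $m$.

An irreducible representation over $\overline{\mathbb F}_p$ can be conjugated so that the two bridge meridians map to
\[ \begin{pmatrix}m&1\\0&m^{-1}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}m&0\\t&m^{-1}\end{pmatrix}. \]
The pair $(m,t)$ is then a root of the Riley polynomial $\phi\in\Z[m^{\pm1},t]$, which is monic in $t$ up to a unit \cite{Ril84}. The eigenvalue $\ell$ is given by an element of $\Z[m^{\pm1},t]$. The $A$-polynomials of the two knots are \cite{CCGLS94}
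\begin{align*}
A_{4_1}&=\ell^2-(m^4-m^2-2-m^{-2}+m^{-4})\,\ell+1,\\
A_{5_2}&=1+(-1+2m^2+2m^4-m^8+m^{10})\,\ell\\
&\qquad+(m^4-m^6+2m^{10}+2m^{12}-m^{14})\,\ell^2+m^{14}\ell^3.
\end{align*}
For both knots $\phi$ is irreducible over $\mathbb C$, and $A_K(\ell(m,t),m)$ vanishes on its complex zero set. Since $\phi$ is monic, it divides $A_K(\ell(m,t),m)$ in $\Z[m^{\pm1},t]$. Therefore $A_K(\ell,m)=0$ in every characteristic.

Substitute $\ell=\epsilon m^{-4}$ in $A_{4_1}$. The result has coefficient $\epsilon$ at $m^{-2}$. Substitute $\ell=\epsilon m^{-10}$ in $A_{5_2}$. The result has coefficient $-1$ at $m^{-14}$. Both Laurent polynomials are nonzero modulo every prime, so only finitely many values of $m$ occur. This proves $(*)$, and hence (a) and (b).

For (c), let $T\times[-1,1]$ be a neighborhood of a Heegaard torus in $S^3$. For $n\ge2$, let $L_n$ be the union of an $(n,n+1)$-curve on $T\times\{-1\}$ and an $(n+1,n+2)$-curve on $T\times\{1\}$. These links are non-split. The torus $T\times\{0\}$ divides the exterior of $L_n$ into two cable spaces, so it is essential. The orders of the singular fibers grow with $n$, so infinitely many different manifolds arise.

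The projections of the two curves to $T$ meet in a single point, and their complement in $T$ is a disc. Removing the vertical arc over that point from the exterior leaves two solid tori glued along this disc, which is a genus two handlebody. So $L_n$ has tunnel number one, and its exterior has a free skein module by Theorem \ref{thm:tunnel}.
\end{proof}

\end{document}
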